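\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Rogers-Ramanujan dissection by telescoping]
{The Rogers-Ramanujan dissection of a theta function by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An identity on page 27 of Ramanujan's Lost Notebook was extended by Dixit and
Kumar to a family indexed by a positive integer $s$. Their formula relates a theta
function to a sum of $s$ products of generalized Rogers-Ramanujan functions. We
prove it for all values of the parameters by showing that the coefficient of each
power of the theta variable is one telescoping series. One end of this series gives
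the theta function and the other gives the correction term. The proof uses no
partition argument and no $q$-series summation theorem. It also extends the formula
to rational $s\geq1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Among the formulas that Ramanujan recorded without proof in his Lost Notebook
\cite[p.~27]{lnb} is
\begin{multline}\label{gmr}
\sum_{m=0}^{\infty}\frac{a^{-2m}q^{m^2}}{(bq)_m}
\sum_{n=0}^{\infty}\frac{a^nb^nq^{n^2/4}}{(q)_n}
+\sum_{m=0}^{\infty}\frac{a^{-2m-1}q^{m^2+m}}{(bq)_m}
\sum_{n=0}^{\infty}\frac{a^nb^nq^{(n+1)^2/4}}{(q)_n}\\
=\frac{1}{(bq)_{\infty}}\sum_{n=-\infty}^{\infty}a^nq^{n^2/4}
-(1-b)\sum_{n=1}^{\infty}a^nq^{n^2/4}\sum_{\ell=0}^{n-1}\frac{b^\ell}{(q)_\ell}.
\end{multline}
As usual, $|q|<1$ and
\[
(A)_n:=(A;q)_n:=\prod_{0\leq i<n}(1-Aq^i)\qquad(n=0,1,2,\dots,\infty).
\]
Formula \eqref{gmr} is known as a generalized modular relation. The name comes from
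the case $a=b=1$, which, combined with two identities of Rogers, gives
\[
G(q)G(q^4)+qH(q)H(q^4)=(-q;q^2)_\infty^2
\]
for the Rogers-Ramanujan functions $G(q)=\sum_{n\geq0}q^{n^2}/(q)_n$ and
$H(q)=\sum_{n\geq0}q^{n^2+n}/(q)_n$. The case $a=b=-1$ connects $G$ and $H$ with
mock theta functions of order five. These deductions are due to Andrews
\cite[Chapter II]{yesto}, who proved \eqref{gmr} by comparing coefficients of the
powers of $a$; see also \cite[Section 7.2]{ab}.

Dixit and Kumar \cite[Theorem 1.1]{dk} discovered that \eqref{gmr} is the case $s=2$
of the following theorem. Our purpose is to give a short proof of it.

\begin{theorem}[Dixit and Kumar]\label{main}
Let $s$ be a positive integer and let $a,b\in\mathbb{C}$ with $a\neq0$. Put $j=0$
when $k=0$, and $j=1$ when $1\leq k\leq s-1$. Then
\begin{multline}\label{dissection}
\sum_{k=0}^{s-1}\Bigg\{\sum_{m=0}^{\infty}\frac{a^{-sm-k}q^{(sm+k)^2/(2s)}}{(bq)_{m}}
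\sum_{n=0}^{\infty}\frac{a^{n}b^{n}q^{n(n+2js-2k)/(2s)}}{(q)_{n}}\Bigg\}\\
=\frac{1}{(bq)_{\infty}}\sum_{n=-\infty}^{\infty}a^{n}q^{n^2/(2s)}
-(1-b)\sum_{n=1}^{\infty}a^{n}q^{n^2/(2s)}\sum_{\ell=0}^{n-1}\frac{b^\ell}{(q)_{\ell}}.
\end{multline}
\end{theorem}

Fractional powers of $q$ refer to one fixed value of $q^{1/(2s)}$. At
$b=q^{-1},q^{-2},\dots$, where some denominators vanish, the identity is to be read
after multiplication by $(bq)_\infty$. We prove it in that form, so these points are
included.

The only earlier proof of the full theorem that we know of is the one in
\cite[Section 3]{dk}. It first obtains a three-variable identity by sorting
partitions according to their Durfee rectangles and invoking a result of Andrews. Two
specializations of this identity are then applied separately to the positive and the
non-positive powers of $a$. The non-positive powers are divided further into residue
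classes modulo $s$, which fall into three cases, and a long sequence of
rearrangements brings each class into summable form.

The case $b=1$ also follows from earlier work of Bouwknegt
\cite[Theorem 2.2 and Corollary 5.2]{bouwknegt}, on taking his matrix $\mathbf{K}$ to
be the $1\times1$ matrix $(s)$. That derivation rests on the Durfee rectangle
identities of Andrews \cite{durfee}.

Like Andrews, we collect powers of $a$. The new point is that, once $m$ and $k$ are
merged into the single index $r=sm+k$, the coefficient of $a^N$ telescopes in $r$. The
same computation serves for every integer $N$, whatever its sign or residue modulo
$s$. It needs only a one-line recurrence, derived in Section \ref{prelim}, and it is
carried out in Section \ref{pmr}. The auxiliary partition identities are not needed at
all.

The argument hardly uses the fact that $s$ is an integer. We therefore get the
following corollary of the proof.

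\begin{corollary}\label{rational}
Let $s=u/v$, where $u\geq v\geq1$ are integers, and fix a value of $q^{1/(2u)}$. For
$a$ and $b$ as in Theorem \textup{\ref{main}}, the right-hand side of
\eqref{dissection} equals
\begin{equation}\label{ratsum}
\sum_{k=0}^{u-1}\Bigg\{\sum_{m=0}^{\infty}
\frac{a^{-um-k}q^{(um+k)^2/(2s)}}{(bq)_{vm+\lceil(k+1)/s\rceil-1}}
\sum_{n=0}^{\infty}\frac{a^{n}b^{n}q^{n(n+2s\lceil k/s\rceil-2k)/(2s)}}{(q)_{n}}\Bigg\}.
\end{equation}
\end{corollary}

\section{Preliminaries}\label{prelim}

We interpret $x^n/(q)_n$ as $0$ when $n<0$. For $x\in\mathbb{C}$ and
$n\in\mathbb{Z}$, let
\[
E_n(x):=\sum_{0\leq\ell<n}\frac{x^\ell}{(q)_\ell},
\]
so that $E_n(x)=0$ for $n\leq0$. Multiplying
$q^\ell/(q)_\ell=1/(q)_\ell-1/(q)_{\ell-1}$ by $x^\ell$ and summing over
$0\leq\ell\leq n$ gives
\begin{equation}\label{rec}
E_{n+1}(xq)=E_{n+1}(x)-xE_n(x)=\frac{x^n}{(q)_n}+(1-x)E_n(x).
\end{equation}
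This holds for $n<0$ as well, since every term is then zero.\footnote{Equation
\eqref{rec} is the truncation of the classical functional equation of Euler's
$q$-exponential series. Dixit and Kumar make the same computation once, with $x=b$, in
the last step of the proof of \cite[Theorem 3.4]{dk}.}

\section{Proof of the main result}\label{pmr}

\begin{lemma}\label{step}
For $x\in\mathbb{C}$, $n\in\mathbb{Z}$ and $j\in\{0,1\}$,
\[
(xq)_\infty\frac{(xq^j)^n}{(q)_n}=(xq)_\infty E_{n+1}(xq)-(xq^j)_\infty E_n(xq^j).
\]
\end{lemma}

\begin{proof}
For $j=1$ this follows from the definition of $E_n$. For $j=0$ it is \eqref{rec}
multiplied by $(xq)_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $L$ be the left-hand side of \eqref{dissection}. The index $r=sm+k$ runs once
through the non-negative integers, so we regard $m$, $k$ and $j$ as functions of $r$.
Completing the square gives
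\[
r^2+n(n+2js-2k)=(n-r)^2+2sn(m+j).
\]
The factors $(bq)_\infty/(bq)_m=(bq^{m+1})_\infty$ and $1/(q)_n$ are bounded, and the
exponents of $q$ grow quadratically, so all the series in $(bq)_\infty L$ converge
absolutely. We may therefore multiply them out and group the terms by $N=n-r$:
\begin{equation}\label{collected}
(bq)_\infty L=\sum_{N=-\infty}^{\infty}a^Nq^{N^2/(2s)}
\sum_{r=0}^{\infty}(bq^{m+1})_\infty\frac{(bq^{m+j})^{N+r}}{(q)_{N+r}}.
\end{equation}

Fix $N$ and put
\begin{equation}\label{T}
x_r:=bq^{\lceil r/s\rceil},\qquad T_r:=(x_r)_\infty E_{N+r}(x_r).
\end{equation}
Then $x_r=bq^{m+j}$ and $x_{r+1}=bq^{m+1}$. By Lemma \ref{step} with $x=bq^m$ and
$n=N+r$, the $r$th term of the inner sum in \eqref{collected} is $T_{r+1}-T_r$.

As $r\to\infty$ we have $x_r\to0$, and so $(x_r)_\infty\to1$. Since
$|(q)_\ell|\geq(1-|q|)^\ell$, we also have, for large $r$,
\[
|E_{N+r}(x_r)-1|\leq\sum_{\ell=1}^{\infty}\left(\frac{|x_r|}{1-|q|}\right)^{\ell}
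\longrightarrow0.
\]
Hence $T_r\to1$, and the inner sum telescopes to $1-T_0=1-(b)_\infty E_N(b)$. Thus
\[
(bq)_\infty L=\sum_{N=-\infty}^{\infty}a^Nq^{N^2/(2s)}
-(b)_\infty\sum_{N=1}^{\infty}a^Nq^{N^2/(2s)}E_N(b).
\]
As $(b)_\infty=(1-b)(bq)_\infty$, this is \eqref{dissection} multiplied by
$(bq)_\infty$.
\end{proof}

\section{Proof of the corollary}\label{pc}

\begin{proof}[Proof of Corollary \textup{\ref{rational}}]
Write $r=um+k$ and $c_r=\lceil r/s\rceil$, and define $x_r$ and $T_r$ by \eqref{T}.
Then $c_r=vm+\lceil k/s\rceil$ and $c_{r+1}=vm+\lceil(k+1)/s\rceil$, while
\[
r^2+n\big(n+2s\lceil k/s\rceil-2k\big)=(n-r)^2+2snc_r.
\]
Grouping terms as in \eqref{collected}, we find that $(bq)_\infty$ times
\eqref{ratsum} is
\[
\sum_{N=-\infty}^{\infty}a^Nq^{N^2/(2s)}
\sum_{r=0}^{\infty}(x_{r+1})_\infty\frac{x_r^{N+r}}{(q)_{N+r}}.
\]
Since $s\geq1$, the difference $c_{r+1}-c_r$ is $0$ or $1$. Lemma \ref{step}, with
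$x=bq^{c_{r+1}-1}$, $j=1-(c_{r+1}-c_r)$ and $n=N+r$, shows that the $r$th term of the
inner sum is again $T_{r+1}-T_r$. We still have $x_0=b$ and $x_r\to0$, so the last
paragraph of the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\section{Concluding remarks}\label{cr}

The proof accounts for the shape of the right-hand side of \eqref{dissection}. The
theta function comes from $\lim T_r=1$ and the correction term comes from $T_0$. The
parameter $s$ only sets the pace at which $x_r$ moves from $b$ to $0$, and it affects
neither end value. This is why $s$ appears on the right only through the weights
$q^{n^2/(2s)}$.

Although partitions play no part in the proof, they show how it is related to
\cite{durfee}, \cite{yesto} and \cite{dk}. Let $|b|<1$, allow parts equal to $0$, and
let $b$ mark the number of parts. With $c=\lceil r/s\rceil$, the quotient
\[
\frac{T_r}{(b)_\infty}=\frac{1}{(b)_c}\sum_{0\leq\ell<N+r}\frac{b^\ell q^{c\ell}}{(q)_\ell}
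\]
generates the partitions with fewer than $N+r$ parts of size at least $c$. When $N+r$
and $c$ are positive, these are the partitions whose diagram does not contain a
rectangle of $N+r$ rows and $c$ columns. The differences $T_{r+1}-T_r$ thus sort
partitions by the first rectangle of a growing sequence that fails to fit. In this
sense the telescoping is an algebraic form of the Durfee rectangle idea. For
telescoping as a general method of proving $q$-series identities, see Bhatnagar
\cite{bhatnagar}.

We end with a question. Bouwknegt \cite[Corollary 5.2]{bouwknegt} also dissects theta
functions of several variables. Do those identities admit parameters like $b$, with
correction terms that arise as the boundary values of a telescoping multiple sum?

\end{document}
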